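\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\XX}{\mathbf X}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{Negatively dependent joint mixes and optimal transport\\ with heterogeneous marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}
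\maketitle

\begin{abstract}
We study the couplings of $n$ centered distributions that minimize the largest variance of a sum over a subset of the components. For identical completely mixable marginals, Koike, Lin and Wang proved that all minimizers are negatively correlated joint mixes, and they left heterogeneous marginals open for $n\ge4$. We treat every dimension and every variance vector for marginals in a symmetric unimodal scale family. A negatively correlated minimizer always exists. It can be chosen as a joint mix if and only if no variance exceeds one half of the sum of the variances. All minimizers are negatively correlated joint mixes if and only if no variance exceeds one third of this sum. An example shows that these conclusions fail for arbitrary marginals. The optimal value is that of a max-cut problem with prescribed degrees, and we determine it to second order, uniformly in $n$. We also answer a question on general convex costs: joint mixes are optimal for all completely mixable marginals and all symmetric uncertainty sets only when the cost is a polynomial of degree at most two.

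\medskip
\noindent\emph{Keywords:} Joint mixability; negative dependence; optimal transport; uncertainty; maximum cut

\noindent\emph{MSC 2020:} Primary: 62H05; Secondary: 49Q22, 60E15, 90C27
\end{abstract}

\section{Introduction}\label{sec:intro}

When several risks with known distributions are pooled, the most favorable dependence is one that makes their sum constant. Random vectors with this property are called joint mixes. They were studied by \cite{WW11}, \cite{WPY13} and \cite{WW16}, and \cite{PW15} survey their place among extremal dependence concepts. A joint mix minimizes every convex cost of the full sum. It offers no such guarantee for a part of the pool, since some of its components may be strongly positively dependent.

\cite{KLW24} formulated a multi-marginal optimal transport problem in which the subset of components that enters the sum is uncertain. In its basic form, the problem is to minimize the largest variance of a subset sum. Their main optimality result concerns $n\ge3$ identical, completely mixable marginals: the minimizers are the joint mixes whose correlations all equal $-1/(n-1)$. Thus a constant sum and negative correlation both follow from optimality. The proof averages over permutations, which requires identical marginals. For heterogeneous marginals they obtained results for $n=3$, and asked whether in higher dimensions a negatively correlated minimizer exists, whether a negatively correlated joint mix is optimal, and whether all minimizers are negatively correlated. They also asked whether their homogeneous result holds for general convex costs. We are not aware of later progress on these questions.

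In this paper we answer them. Our main result, Theorem~\ref{th:main}, covers all variance vectors $(\sigma_1^2,\dots,\sigma_n^2)$ and all symmetric unimodal scale families, including Gaussian and uniform marginals. It shows that equality of the variances can be relaxed to
$$
3\max_{i}\sigma_i^2\le\sum_{i}\sigma_i^2,
$$
and no further: this condition is necessary and sufficient for all minimizers to be negatively correlated joint mixes. Whether or not it holds, some minimizer is negatively correlated, and some minimizer is a joint mix as soon as the marginals admit one. In place of symmetrization, the proof merges two components and splits them again. This operation removes a positive covariance without increasing the objective.

Problems of a similar form appear in other fields. \cite{CCN24} minimize a worst-case variance over correlated Bernoulli assignments in the design of experiments. \cite{AG21} and \cite{Pin26} study how small the largest signed sum of unit vectors can be in a given dimension. We use the standard correspondence between Laplacian quadratic forms and cuts \citep{DL97}. To realize covariance matrices with non-Gaussian marginals, we use projections of the sphere in $\R^3$, as \cite{DL15} and \cite{WWW19} do for rank correlation matrices.

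Section~\ref{sec:setting} sets up the problem. Section~\ref{sec:min} describes the minimizers and shows that an assumption on the shape of the marginals is needed. Section~\ref{sec:value} studies the optimal value, and Section~\ref{sec:other} treats subsets of fixed size and general convex costs. Section~\ref{sec:conclusion} lists what remains open. The proofs are collected in Appendix~\ref{sec:proofs}.

\section{Dependence notions and the transport problem}\label{sec:setting}

Let $n\ge3$ and $[n]=\{1,\dots,n\}$. For $\XX=(X_1,\dots,X_n)$ and $K\subseteq[n]$, put $S_K=\sum_{i\in K}X_i$, with $S_\emptyset=0$.

\begin{definition}
A random vector $\XX$ is
\begin{enumerate}[(i)]
\item a \emph{joint mix} if $S_{[n]}$ is almost surely constant;
\item \emph{negative correlation dependent (NCD)} if $\cov(X_i,X_j)\le0$ whenever $i\ne j$;
\item \emph{negatively associated (NA)} if any two square-integrable increasing functions of disjoint groups of its components have non-positive covariance.
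\end{enumerate}
A distribution $F$ is \emph{$n$-completely mixable} if some $n$-dimensional joint mix has all marginals equal to $F$.
\end{definition}

For square-integrable vectors NA implies NCD, and the converse holds for Gaussian vectors \citep{JP83}.

Unless stated otherwise, the marginals $F_1,\dots,F_n$ have mean zero and finite positive variances $v_i=\sigma_i^2$. We label them so that $v_1\ge\dots\ge v_n$, and we write $T=v_1+\dots+v_n$. Our main problem is
\begin{equation}\label{eq:P}
\text{to minimize}\quad R(\XX):=\max_{K\subseteq[n]}\E[S_K^2]\quad\text{subject to } X_i\sim F_i,\ i\in[n].
\end{equation}
If $\E[S_K^2]$ is replaced by $\var(S_K)$, the means play no role. Three conditions on the variances will appear, each stronger than the one before:
\begin{align}
2\sigma_1&\le\sigma_1+\dots+\sigma_n,\tag{C1}\label{C1}\\
2\sigma_1^2&\le\sigma_1^2+\dots+\sigma_n^2,\tag{C2}\label{C2}\\
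3\sigma_1^2&\le\sigma_1^2+\dots+\sigma_n^2.\tag{C3}\label{C3}
\end{align}
The first two are known. A joint mix satisfies $v_1=\var(X_2+\dots+X_n)$. Hence \eqref{C1} is necessary for a joint mix to exist \citep{WW16}, and \eqref{C2} is necessary for an NCD joint mix to exist \citep[Proposition~3]{KLW24}. Condition \eqref{C3} holds in particular for identical marginals.

\section{Minimizers under heterogeneous marginals}\label{sec:min}

\subsection{Symmetric unimodal scale families}

We say that $F_1,\dots,F_n$ \emph{belong to a symmetric unimodal scale family} if $F_i$ is the law of $\sigma_i\xi$ for each $i$, where $\xi$ has variance $1$ and a distribution $F$ that is symmetric and unimodal about $0$. Examples are the Gaussian, uniform, Laplace and logistic families, and the $t$ families with finite variance.

\begin{theorem}\label{th:main}
Let $n\ge3$, and suppose that $F_1,\dots,F_n$ belong to a symmetric unimodal scale family. The following statements hold for problem \eqref{eq:P}.
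\begin{enumerate}[(i)]
\item Some minimizer is NCD.
\item Some minimizer is a joint mix if and only if \eqref{C1} holds.
\item Some minimizer is an NCD joint mix if and only if \eqref{C2} holds.
\item Every minimizer is a joint mix if and only if \eqref{C3} holds. In this case every minimizer is also NCD.
\item Every minimizer is NCD if and only if \eqref{C3} holds or $v_{n-1}+v_n\ge v_1$.
\end{enumerate}
\end{theorem}

For $n\ge5$, the inequality $v_{n-1}+v_n\ge v_1$ implies \eqref{C3}, so (iv) and (v) have the same threshold. For $n=3$ it is equivalent to \eqref{C2}, in agreement with Proposition~6 of \cite{KLW24}.

Part (i) answers the question in Remark~4 of \cite{KLW24} for these marginals, and parts (iii) and (v) answer the question in their Remark~3. Part (iii) also shows that \eqref{C2} is sufficient for an NCD joint mix to exist. Their Theorem~2 and Proposition~7 give this for marginals of an $n$-dimensional elliptical distribution, a class that excludes uniform marginals when $n\ge4$.

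\begin{example}
Let $n=4$ and let the marginals be Gaussian. For the variances $(3,1,1,1)$, condition \eqref{C2} holds and \eqref{C3} fails. Take a standardized Gaussian vector $(X_2,X_3,X_4)$ with $\cov(X_2,X_3)=1/4$, $\cov(X_2,X_4)=-1/4$ and $\cov(X_3,X_4)=0$, and put $X_1=-X_2-X_3-X_4$. Then $R(\XX)=3=v_1$, so $\XX$ is a minimizer that is not NCD. Conversely, an NCD joint mix need not be a minimizer. For unit variances, two independent pairs $(Z,-Z)$ and $(Z',-Z')$ give $R=2$, while the minimum is $4/3$.
\end{example}

\subsection{Other marginals}

Behind Theorem~\ref{th:main} is a sharp bound that requires nothing of the marginals. Let $N=\{0,1,\dots,n\}$, where the additional index will represent $X_0=-S_{[n]}$. A \emph{weighting} is a symmetric array $w=(w_{ij})_{i,j\in N}$ of real numbers, of either sign, with zero diagonal. Its cuts, degrees and maximum cut are
$$
\cut_w(K)=\sum_{i\in K,\ j\in N\setminus K}w_{ij},\qquad d_i(w)=\cut_w(\{i\}),\qquad \mc(w)=\max_{K\subseteq N}\cut_w(K).
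$$
With $v_0=0$, define
\begin{equation}\label{eq:V}
V=\min\{\mc(w): d_i(w)\ge v_i\text{ for all }i\in N\}.
\end{equation}
This is a feasible linear program whose value is at least $v_1$, so the minimum is attained.

\begin{theorem}\label{th:bound}
Let $\XX$ be any centered random vector with variances $v_1,\dots,v_n$. Then $R(\XX)\ge V$. If \eqref{C3} holds and $R(\XX)=V$, then $\XX$ is an NCD joint mix. For marginals in a symmetric unimodal scale family, the optimal value of \eqref{eq:P} equals $V$.
\end{theorem}

Thus, under \eqref{C3}, all minimizers are NCD joint mixes for any marginals that attain $V$. Identical completely mixable marginals attain $V$ by an exchangeable joint mix. Indeed, such a vector has the same covariance matrix as its Gaussian counterpart, which is optimal by Theorem~4 of \cite{KLW24}. So Theorem~\ref{th:bound} contains the conclusion of their Theorem~5 that the minimizers of \eqref{eq:P} are NCD joint mixes.

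The bound is also attained in symmetric convolution families, where NCD can be strengthened to NA. These include the Gaussian, symmetric Skellam and symmetric variance gamma families.

\begin{proposition}\label{prop:levy}
Let $(L_t)_{t\ge0}$ be a symmetric L\'evy process with $\var(L_1)=1$, and let $F_i$ be the law of $L_{v_i}$. Then \eqref{eq:P} has value $V$ and an NA minimizer. This minimizer can be chosen as a joint mix if and only if \eqref{C2} holds. Under \eqref{C3}, every minimizer is an NCD joint mix.
\end{proposition}

\begin{remark}
In Theorem~\ref{th:main}(iii), NCD cannot be replaced by NA unless $F$ is Gaussian. For the variances $(2,1,1)$, a joint mix has $\cov(X_2,X_3)=0$. If it is NA, then $X_2$ and $X_3$ are independent \citep{L66}, and $(X_2+X_3)/\sqrt2\sim F$. Iterating and applying the central limit theorem shows that $F$ is Gaussian.
\end{remark}

One might hope that the assumption on the shape of the marginals can be replaced by the existence of an NCD joint mix. This is false, even for nearly equal variances. In particular, for arbitrary marginals the answer to Remark~4 of \cite{KLW24} is negative.

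\begin{proposition}\label{prop:counter}
There are six finitely supported centered distributions that satisfy \eqref{C3} and support an NA joint mix, but for which no minimizer of \eqref{eq:P} is NCD and no minimizer is a joint mix.
\end{proposition}

\section{The optimal value}\label{sec:value}

Below the threshold \eqref{C3}, the worst subset sum can be made no more variable than the largest single component. Above it, the value is governed by $T$ and the concentration index
$$
\kappa=\sum_{i=1}^n\Big(\frac{v_i}{T}\Big)^2\le\frac{v_1}{T}.
$$

\begin{theorem}\label{th:value}
We have $V=v_1$ if and only if $T\le3v_1$. If $T\ge3v_1$, then $V$ is the smallest maximum cut of a graph on $[n]$ with non-negative edge weights and degrees $v_1,\dots,v_n$, and
\begin{equation}\label{eq:second}
-\frac32\,\kappa^{3/2}\le\frac VT-\frac{1+\kappa}{4}\le3\kappa^{3/2}.
\end{equation}
\end{theorem}

The constants in \eqref{eq:second} do not depend on $n$. As $v_1/T\to0$, we obtain
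$$
V=\frac T4+(1+o(1))\frac{1}{4T}\sum_{i=1}^nv_i^2,
$$
whereas independence gives $R=T$. In even dimensions, the value and the optimal covariance matrix are explicit on a polyhedral neighborhood of the homogeneous case.

\begin{proposition}\label{prop:even}
Let $n\ge4$ be even. Then $V\ge nT/(4(n-1))$, with equality if and only if
\begin{equation}\label{eq:top}
v_1+\dots+v_{n/2-1}\le\frac{n-2}{2(n-1)}\,T.
\end{equation}
Under \eqref{eq:top}, a centered random vector with variances $v_1,\dots,v_n$ satisfies $R(\XX)=V$ if and only if
\begin{equation}\label{eq:cov}
\cov(X_i,X_j)=\frac{T}{(n-1)(n-2)}-\frac{v_i+v_j}{n-2}\qquad\text{for all }i\ne j.
\end{equation}
\end{proposition}

For unit variances, \eqref{eq:cov} reduces to $-1/(n-1)$. For $n=4$, condition \eqref{eq:top} is \eqref{C3}, and therefore $V=\max(v_1,T/3)$ for every variance vector.

\section{Other uncertainty sets and costs}\label{sec:other}

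\subsection{Subsets of a given size}

Theorem~5 of \cite{KLW24} also covers the objective $R_k(\XX)=\max_{|K|=k}\E[S_K^2]$: for identical marginals and $2\le k\le n-2$, its minimizers are again NCD joint mixes. Except for one value of $k$, this conclusion is lost under arbitrarily small changes of the variances.

\begin{proposition}\label{prop:k}
Let $2\le k\le n-1$. There is $\varepsilon>0$ such that the following holds for Gaussian marginals with $T=n$ and $0<\max_i|v_i-1|<\varepsilon$. If $k=n/2$, then every minimizer of $R_k$ is an NCD joint mix. If $k\ne n/2$, then no minimizer of $R_k$ is a joint mix.
\end{proposition}

\subsection{General convex costs}

We now return to identical marginals. Let $f:\R\to\R$ be convex. Let $\mathcal M$ be a non-empty set of probabilities on the subsets of $[n]$ that is \emph{symmetric}, meaning invariant under permutations of $[n]$. Consider the problem
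\begin{equation}\label{eq:Pf}
\text{to minimize}\quad\sup_{\mu\in\mathcal M}\sum_{K\subseteq[n]}\mu(K)\,\E[f(S_K)]\quad\text{subject to }X_i\sim F,\ i\in[n].
\end{equation}
For $f(x)=x^2$ and $n$-completely mixable $F$, an exchangeable joint mix solves \eqref{eq:Pf} \citep[Theorem~4]{KLW24}. The fourth open question of that paper asks whether this holds for every convex $f$. In fact it characterizes quadratic costs.

\begin{theorem}\label{th:convex}
For $n\ge3$ and convex $f:\R\to\R$, the following are equivalent.
\begin{enumerate}[(a)]
\item For every finitely supported $n$-completely mixable $F$ and every symmetric $\mathcal M$, some joint mix solves \eqref{eq:Pf}.
\item For every finitely supported centered $n$-completely mixable $F$, some joint mix minimizes $\max_{|K|=n-1}\E[f(S_K)]$ among vectors with marginals $F$.
\item The function $f$ is a polynomial of degree at most two.
\end{enumerate}
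\end{theorem}

Joint mixes can also fail to be optimal when the maximum runs over all subsets.

\begin{example}
Let $f(x)=\max(-x-1,0)$. Let $F$ put mass $1/n$ at $-1$, mass $1/(n(n-1))$ at $n-1$, and the remaining mass at $0$. A joint mix with marginals $F$ is obtained by taking a random permutation of $(n-1,-1,\dots,-1)$ with probability $1/(n-1)$, and the zero vector otherwise. In any joint mix, $X_1=n-1$ forces all other components to equal $-1$. Hence $\max_{|K|=k}\E[f(S_K)]>0$ for $2\le k\le n-1$. On the other hand, the events $\{X_i=-1\}$, $i\in[n]$, can be made disjoint, and then $f(S_K)=0$ for every $K$. So no joint mix is optimal, either for the maximum over all subsets or for any of these sizes $k$.
\end{example}

\section{Conclusion}\label{sec:conclusion}

For symmetric unimodal scale families, the conditions \eqref{C1}, \eqref{C2} and \eqref{C3} decide whether some minimizer is a joint mix, whether some minimizer is an NCD joint mix, and whether all minimizers are. We leave three questions open.
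\begin{enumerate}
\item We have no closed formula for $V$ when $T>3v_1$, apart from Proposition~\ref{prop:even} and the homogeneous case. Can $V$ be computed exactly in polynomial time?
\item Which tuples of marginals attain the bound $V$? Our results give sufficient conditions and a counterexample, but no characterization.
\item Does \eqref{eq:P} have an NA minimizer for every symmetric unimodal scale family?
\end{enumerate}

\appendix

\section{Proofs}\label{sec:proofs}

We begin with three lemmas on weightings and one on couplings. We often use the identities
$$
\cut_w(K)=\cut_w(N\setminus K)=\sum_{i\in K}d_i(w)-2\sum_{i,j\in K,\ i<j}w_{ij}.
$$
A weighting is \emph{feasible} if it satisfies the constraints in \eqref{eq:V}, and \emph{optimal} if it also attains the minimum.

\begin{lemma}\label{lem:split}
Let $w$ be a weighting, $i\ne j$ and $\alpha\in[0,1]$. Define $w'$ by $w'_{ij}=0$ and
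$$
w'_{il}=\alpha(w_{il}+w_{jl}),\qquad w'_{jl}=(1-\alpha)(w_{il}+w_{jl}),\qquad l\notin\{i,j\},
$$
leaving the other weights unchanged. Then $\mc(w')\le\mc(w)$. With $D=d_i(w)+d_j(w)-2w_{ij}$, we have $d_i(w')=\alpha D$ and $d_j(w')=(1-\alpha)D$, and the other degrees are unchanged.
\end{lemma}

\begin{proof}
The degrees follow from the definition. Cuts that do not separate $i$ from $j$ are unchanged. Every other cut is given by a set $L\cup\{i\}$ with $L\subseteq N\setminus\{i,j\}$, and
$$
\cut_{w'}(L\cup\{i\})=\alpha\,\cut_w(L\cup\{i,j\})+(1-\alpha)\,\cut_w(L)\le\mc(w).\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:small}
Let $m\ge2$, and let $u_1,\dots,u_m>0$ have maximum $u_1$ and sum $U\le3u_1$. There is a non-negative weighting $w$ on $\{0,\dots,m\}$ with $d_i(w)=u_i$ for $i\in[m]$, $d_0(w)=\max(2u_1-U,0)$ and $\mc(w)=u_1$.
\end{lemma}

\begin{proof}
Put $e=U-2u_1$, so that $e\le u_1$. If $e\le0$, take $w_{1j}=u_j$ for $j\ge2$, $w_{01}=-e$, and all other weights zero. This is a star of total weight $u_1$, and it has the required properties.

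Let $e>0$. We claim that $\sum_{j\ge2}\min(u_j,e)\ge2e$. If no $u_j$ with $j\ge2$ exceeds $e$, the sum is $u_1+e\ge 2e$. If exactly one, say $u_l$, exceeds $e$, the sum is $e+(u_1+e-u_l)\ge2e$. If two or more exceed $e$, the claim is clear. Hence we can choose $h_j\in[0,\min(u_j,e)/2]$, $j\ge2$, with sum $e$.

Divide a circle of length $e$ into arcs $I_2,\dots,I_m$ of lengths $h_2,\dots,h_m$. For distinct $j,l\ge2$, let $w_{jl}$ be the length of the set of points of $I_j$ whose antipode lies in $I_l$. These weights are symmetric. No arc is longer than half the circle, so $\sum_{l\ge2}w_{jl}=h_j$. Put $w_{1j}=u_j-h_j\ge h_j$, and leave the vertex $0$ isolated. Then $d_j(w)=u_j$ for $j\ge2$, and $d_1(w)=(u_1+e)-e=u_1$. Every cut has the same value as the cut of some $K\subseteq\{2,\dots,m\}$. With $K'=\{2,\dots,m\}\setminus K$,
$$
\cut_w(K)\le\sum_{j\in K}w_{1j}+\sum_{j\in K'}h_j\le\sum_{j\ge2}w_{1j}=u_1.\qedhere
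$$
\end{proof}

\begin{lemma}\label{lem:LP}
\begin{enumerate}[(a)]
\item $V=v_1$ if $T\le3v_1$, and $V>v_1$ otherwise.
\item Under \eqref{C3}, every optimal weighting is non-negative and has $d_i(w)=v_i$ for all $i\in N$. In particular, $w_{0i}=0$ for all $i$.
\item There is always a non-negative optimal weighting with $d_i(w)=v_i$ for $i\in[n]$. Under \eqref{C2}, it can be chosen with $d_0(w)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $T\le3v_1$, then Lemma~\ref{lem:small} gives $V=v_1$. For every feasible $w$,
\begin{equation}\label{eq:pairs}
n\,\mc(w)\ge\sum_{j\in N\setminus\{1\}}\cut_w(\{1,j\})=(n-2)d_1(w)+\sum_{j\in N\setminus\{1\}}d_j(w)\ge nv_1+(T-3v_1).
\end{equation}
Hence $V>v_1$ if $T>3v_1$.

(b) First let $T=3v_1$, and let $w$ be optimal. Then equality holds throughout \eqref{eq:pairs}. So $d_i(w)=v_i$ for all $i\in N$, and $\cut_w(\{1,j\})=v_1$, that is, $w_{1j}=v_j/2\ge0$, for all $j\ne1$. For distinct $j,l\in N\setminus\{1\}$ we then get $v_1\ge\cut_w(\{1,j,l\})=v_1-2w_{jl}$, so $w_{jl}\ge0$.

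Now let $T>3v_1$, so that $V>v_1$. Suppose that an optimal $w$ has $d_k(w)>v_k$ for some $k\in N$. Define a weighting $h$ by
$$
h_{ij}=\frac V2\quad\text{for distinct } i,j\in N\setminus\{k\},\qquad h_{ik}=V-\frac{(n-1)V}{2}\quad\text{for }i\ne k.
$$
Then $d_i(h)=V$ for $i\ne k$. A set of $r$ indices that avoids $k$ has cut value $rV-r(r-1)V/2$, which is at most $V$ for every integer $r$. Hence $\mc(h)\le V$. Consider $(1-t)w+th$ for small $t>0$. Its maximum cut is at most $V$. Its degree at each $i\in N$ is strictly larger than $v_i$: for $i\ne k$ because $V>v_i$, and for $i=k$ by continuity. Multiplying it by a constant slightly below $1$ gives a feasible weighting with maximum cut below $V$, a contradiction. So every optimal weighting has $d_i(w)=v_i$ for all $i\in N$.

Suppose next that an optimal $w$ has $w_{ij}<0$. Then $D=v_i+v_j-2w_{ij}>v_i+v_j$. Lemma~\ref{lem:split} with $\alpha=v_i/D$ gives an optimal $w'$ with $d_j(w')=D-v_i>v_j$. This contradicts the previous paragraph.

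(c) Use Lemma~\ref{lem:small} if $T\le3v_1$, and part (b) otherwise.
\end{proof}

Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis of $\R^n$, and let $\mathbf e_0=\mathbf 0$. For a non-negative weighting $w$, put
$$
\Sigma(w)=\sum_{0\le i<j\le n}w_{ij}(\mathbf e_i-\mathbf e_j)(\mathbf e_i-\mathbf e_j)^\top.
$$
A centered vector $\XX$ with covariance matrix $\Sigma(w)$ is NCD and satisfies $\E[S_K^2]=\cut_w(K)$ for $K\subseteq[n]$. Thus $R(\XX)=\mc(w)$, and $\XX$ is a joint mix if and only if $d_0(w)=0$.

In dimension ten or more, not every correlation matrix can be realized with uniform marginals \citep{WZ26}. The next lemma shows that the matrices we need can be realized in every dimension. It combines the spherical construction of \cite{DL15} with a random walk whose steps are orthogonal to the current positions, a device familiar from discrepancy theory \citep[e.g.,][]{LM15}.

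\begin{lemma}\label{lem:couple}
Let $F_1,\dots,F_n$ belong to a symmetric unimodal scale family. Suppose that $\Sigma=\sum_{r=0}^m\mathbf c_r\mathbf c_r^\top$ has diagonal $(v_1,\dots,v_n)$, where $\mathbf c_0\in\R^n$ is arbitrary and each of $\mathbf c_1,\dots,\mathbf c_m$ has at most two non-zero entries. Then some random vector with marginals $F_1,\dots,F_n$ has covariance matrix $\Sigma$.
\end{lemma}

\begin{proof}
We define random unit vectors $\mathbf z_0,\dots,\mathbf z_m$ in $\R^3$ recursively, and write $\mathbf a_i^{(r)}=\sum_{t=0}^rc_{t,i}\mathbf z_t$. Let $\mathbf z_0$ be fixed. Given $\mathbf z_0,\dots,\mathbf z_{r-1}$, choose a unit vector orthogonal to the at most two vectors $\mathbf a_i^{(r-1)}$ with $c_{r,i}\ne0$. Multiply it by an independent symmetric random sign to obtain $\mathbf z_r$. Put $\mathbf a_i=\mathbf a_i^{(m)}$. By orthogonality, $\|\mathbf a_i\|^2=\sum_rc_{r,i}^2=v_i$ surely. Because of the random signs, $\E\langle\mathbf z_r,\mathbf z_t\rangle=0$ for $r\ne t$. Hence $\E\langle\mathbf a_i,\mathbf a_j\rangle=\Sigma_{ij}$.

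By Khintchine's theorem \citep[Section~V.9]{F71}, $F$ is the law of $\rho U$, where $U$ is uniform on $[-1,1]$ and $\rho\ge0$ is independent of $U$. As $F$ has variance $1$, we have $\E[\rho^2]=3$. Let $\Theta$ be uniform on the unit sphere of $\R^3$, and take $\rho$, $\Theta$ and $(\mathbf z_r)_r$ independent. For fixed $\mathbf a$, the projection $\langle\mathbf a,\Theta\rangle$ is uniform on $[-\|\mathbf a\|,\|\mathbf a\|]$. So $X_i=\rho\langle\mathbf a_i,\Theta\rangle$ has law $F_i$, and $\E[X_iX_j]=\E[\rho^2]\,\E\langle\mathbf a_i,\mathbf a_j\rangle/3=\Sigma_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bound}]
Put $X_0=-S_{[n]}$ and $w_{ij}=-\cov(X_i,X_j)$ for distinct $i,j\in N$. Since $\sum_{i\in N}X_i=0$, we have $\cut_w(K)=\var(\sum_{i\in K}X_i)$ for $K\subseteq N$. Hence $w$ is feasible and $R(\XX)=\mc(w)\ge V$. If \eqref{C3} holds and $R(\XX)=V$, then Lemma~\ref{lem:LP}(b) gives $w\ge0$ and $\var(X_0)=d_0(w)=0$. That is, $\XX$ is an NCD joint mix. For the last statement, apply Lemma~\ref{lem:couple} to $\Sigma(w)$, with $w$ from Lemma~\ref{lem:LP}(c).
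\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:bound}, the minimizers are the couplings with $R(\XX)=V$. The necessity of \eqref{C1} in (ii) and of \eqref{C2} in (iii) was noted in Section~\ref{sec:setting}.

(i) and (iii). Apply Lemma~\ref{lem:couple} to $\Sigma(w)$, with $w$ from Lemma~\ref{lem:LP}(c).

(ii) By (iii), we may assume that \eqref{C1} holds and \eqref{C2} fails. With $\tau=\sigma_2+\dots+\sigma_n$, this means $T-v_1<v_1\le\tau^2$. Choose $\theta\in(0,1]$ with $\theta\tau^2+(1-\theta)(T-v_1)=v_1$. Apply Lemma~\ref{lem:couple} to the vectors
$$
\mathbf c_0=\sqrt\theta\,(-\tau,\sigma_2,\dots,\sigma_n)^\top\qquad\text{and}\qquad\sqrt{1-\theta}\,\sigma_j(\mathbf e_j-\mathbf e_1),\quad j=2,\dots,n.
$$
The entries of each vector sum to zero, so the resulting $\XX$ is a joint mix. The components $X_2,\dots,X_n$ are non-negatively correlated. Hence $\var(S_K)\le\var(X_2+\dots+X_n)=v_1$ if $1\notin K$. If $1\in K$, use $S_K=-S_{[n]\setminus K}$. Thus $R(\XX)=v_1=V$.

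(iv) Under \eqref{C3}, every minimizer is an NCD joint mix by Theorem~\ref{th:bound}. If \eqref{C2} fails, the minimizer in (i) is not a joint mix. In the remaining case $2v_1\le T<3v_1$, put $v_{n+1}=\min(v_n,3v_1-T)>0$. Lemmas~\ref{lem:small} and~\ref{lem:couple}, applied in dimension $n+1$, give a joint mix $(X_1,\dots,X_{n+1})$ in the same scale family whose subset sums all have variance at most $v_1$. Then $(X_1,\dots,X_n)$ is a minimizer, and its sum $-X_{n+1}$ is not constant.

(v) By (iv), we may assume $T<3v_1$, so that $V=v_1$. If $v_{n-1}+v_n\ge v_1$, then every minimizer satisfies $2\cov(X_i,X_j)\le v_1-v_i-v_j\le0$ for $i\ne j$.

Suppose that $v_{n-1}+v_n<v_1$. Choose $c>1$ so close to $1$ that Lemma~\ref{lem:small} applies to the $n-1$ numbers $v_1,\dots,v_{n-2},c(v_{n-1}+v_n)$, with $v_1$ still the largest. Add an isolated vertex $n$ to the resulting weighting, and apply Lemma~\ref{lem:split} to the pair $(n-1,n)$ with $\alpha=v_{n-1}/(v_{n-1}+v_n)$. This gives a non-negative $w$ with $\mc(w)\le v_1$, $w_{n-1,n}=0$, and degrees $v_1,\dots,v_{n-2},cv_{n-1},cv_n$ on $[n]$.

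Let $\mathbf Y$ be a centered Gaussian vector with covariance matrix $\Sigma(w)$, and let $Z$ be an independent standard normal variable. For small $\gamma>0$, put $\lambda=\sqrt{(1-\gamma^2)/c}$ and
$$
Y_i'=Y_i\quad\text{for }i\le n-2,\qquad Y_j'=\lambda Y_j+\gamma\sigma_jZ\quad\text{for }j\in\{n-1,n\}.
$$
Then $\mathbf Y'$ has variances $v_1,\dots,v_n$, and $\cov(Y'_{n-1},Y'_n)=\gamma^2\sigma_{n-1}\sigma_n>0$. For $K\subseteq[n]$ and $J=K\cap\{n-1,n\}$,
$$
\var\Big(\sum_{i\in K}Y_i'\Big)=\lambda\,\cut_w(K)+(1-\lambda)\,\cut_w(K\setminus J)-\lambda(1-\lambda)c\sum_{j\in J}v_j+\gamma^2\Big(\sum_{j\in J}\sigma_j\Big)^2.
$$
As $\gamma\to0$, we have $\lambda\to c^{-1/2}\in(0,1)$. So for small $\gamma$ the right-hand side is at most $v_1$ for every $K$. The covariance matrix of $\mathbf Y'$ is a sum of matrices $\mathbf c\mathbf c^\top$ in which $\mathbf c$ has at most two non-zero entries. By Lemma~\ref{lem:couple}, it is realized with marginals $F_1,\dots,F_n$. This gives a minimizer that is not NCD.
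\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:levy}]
Take $w$ from Lemma~\ref{lem:LP}(c). For $i<j$ in $N$, let $\xi_{ij}$ be independent with the law of $L_{w_{ij}}$, and put $\xi_{ji}=-\xi_{ij}$. Then $X_i=\sum_{j\in N\setminus\{i\}}\xi_{ij}$ has law $F_i$ for $i\in[n]$, and $\XX$ has covariance matrix $\Sigma(w)$. Each pair $(\xi_{ij},\xi_{ji})$ is NA. Unions of independent NA families are NA, and so are increasing functions of disjoint parts of an NA family \citep{JP83}. Hence $\XX$ is NA, with $R(\XX)=V$, and it is a joint mix under \eqref{C2}. The other claims follow from Theorem~\ref{th:bound} and the necessity of \eqref{C2} for NCD joint mixes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $q>0$ be small. The six components are $X_1,X_2,Y_1,Y_2,Z_1,Z_2$. Each $X_i$ takes the values $4$ and $-4$ with probability $q/32$ each, and is $0$ otherwise. The others are $Y_j=q-B_j$ and $Z_j=C_j-q$, where $B_j$ and $C_j$ are Bernoulli variables with mean $q$. The variances are $q$ and $q(1-q)$, so \eqref{C3} holds. Three independent pairs with $X_2=-X_1$, $Z_1=-Y_1$ and $Z_2=-Y_2$ form an NA joint mix. All $O(q^2)$ terms below are uniform over couplings.

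We first construct a good coupling. Give $(X_1,X_2,B_1,B_2,C_1,C_2)$ each of the values
\begin{gather*}
(4,-4,0,0,0,0),\qquad(4,0,1,1,0,0),\qquad(-4,0,0,0,1,1),\\
(-4,4,0,0,0,0),\qquad(0,4,1,1,0,0),\qquad(0,-4,0,0,1,1)
\end{gather*}
with probability $q/64$. Give probability $31q/64$ to each of the four values with $X_1=X_2=0$ and $B_1+B_2=C_1+C_2=1$, and put the remaining mass at zero. The marginals are correct. Up to $O(q^2)$,
\begin{gather*}
\cov(X_1,X_2)=-\frac q2,\qquad\cov(X_i,Y_j)=\cov(X_i,Z_j)=-\frac q{16},\\
\cov(Y_1,Y_2)=\cov(Z_1,Z_2)=\frac q{32},\qquad\cov(Y_i,Z_j)=-\frac{31q}{64}.
\end{gather*}
A sum of $x$ of the $X_i$, $y$ of the $Y_j$ and $z$ of the $Z_j$ therefore has variance
$$
q\big(\min(x,1)+\psi(y,z)-x(y+z)/8\big)+O(q^2).
$$
Here $\psi$ is symmetric, and its values at $(0,0)$, $(1,0)$, $(2,0)$, $(1,1)$, $(2,1)$, $(2,2)$ are $0$, $1$, $33/16$, $33/32$, $9/8$, $1/4$. The maximum is attained at $x=1$ and $(y,z)=(2,0)$. Thus $R=45q/16+O(q^2)$.

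Now consider any coupling. Put $D=X_1+X_2$, $Y=Y_1+Y_2$, $Z=Z_1+Z_2$, and $G=Y+Z=C_1+C_2-B_1-B_2$. Both $\var(Y)$ and $\var(Z)$ are at least $2q-O(q^2)$. Averaging over the four sums $X_i+Y$, $X_i+Z$, and then over the two sums $D+Y$, $D+Z$, gives
\begin{equation}\label{eq:two}
R\ge3q+\tfrac12\E[DG]-O(q^2),\qquad R\ge2q+\E[D^2]+\E[DG]-O(q^2).
\end{equation}
Note that $D$ is a multiple of $4$ and $|G|\le2$. In a joint mix $D=-G$, so $D=0$ and $R\ge3q-O(q^2)$. In an NCD coupling,
$$
\p(|G|=2)\le\p(B_1=B_2=1)+\p(C_1=C_2=1)\le2q^2,
$$
and hence $\E[DG]\ge-\E|D|-O(q^2)\ge-\E[D^2]/4-O(q^2)$. Combining the two bounds in \eqref{eq:two} with weights $6/7$ and $1/7$ gives $R\ge20q/7-O(q^2)$. Since $45/16<20/7<3$, the claim holds for small $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:value}]
Everything except \eqref{eq:second} follows from Lemma~\ref{lem:LP}. Let $T\ge3v_1$ and $p_i=v_i/T$, and note that $p_i\le\sqrt\kappa$.

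For the upper bound, let $s\ge2\sigma_1$, and let $b_i\in(0,s/2]$ solve $b_i(s-b_i)=v_i$. Then $v_i/s\le b_i\le2v_i/s$. At $s=2\sigma_1$ we have $b_1=\sigma_1$, so $\sum_ib_i\ge\sigma_1+(T-v_1)/(2\sigma_1)\ge s$. For large $s$ we have $\sum_ib_i<s$. By continuity we can fix $s$ with $\sum_ib_i=s$. The weights $w_{ij}=b_ib_j$ on $[n]$ have degrees $v_i$, and each cut has the form $x(s-x)$. Hence $V\le s^2/4$.

Summing $b_i(s-b_i)=v_i$ gives $s^2=T+\sum_ib_i^2\ge T$. Thus $\beta_i=b_i/s$ satisfies $\beta_i\le\min(1/2,2p_i)$. Since $(1-\beta)^{-2}\le1+6\beta$ on $[0,1/2]$,
$$
\sum_{i=1}^nb_i^2=\sum_{i=1}^n\frac{v_i^2}{s^2(1-\beta_i)^2}\le T\kappa\,(1+12\sqrt\kappa).
$$
This proves the upper bound.

For the lower bound, let $Z_1,\dots,Z_n$ be independent symmetric signs, and put $M=\sum_ip_iZ_i$, so that $|M|\le1$ and $\E[M^2]=\kappa$. Given the $Z_i$, let $\eta_1,\dots,\eta_n$ be independent signs with means $(1-|M|)Z_i-M\in[-1,1]$. For $i\ne j$, expanding the product gives
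$$
\E[\eta_i\eta_j]=\kappa-p_i-p_j+2p_ip_j-2\E\big[|M|Z_iZ_j\big]+\E\big[M|M|(Z_i+Z_j)\big].
$$
We bound the last three terms. First, $2p_ip_j\le\sqrt\kappa\,(p_i+p_j)$. Second, $\E[|M|Z_iZ_j]\ge0$. This follows by conditioning on the other signs, because $|y+a|+|y-a|$ increases with $|a|$ and $p_i+p_j\ge|p_i-p_j|$. Third, with $M_i=M-p_iZ_i$,
$$
\E\big[M|M|Z_i\big]=\int_{-p_i}^{p_i}\E|M_i+t|\,\mathrm dt\le2p_i\sqrt{\E[M_i^2]+p_i^2}=2p_i\sqrt\kappa.
$$
Therefore $\E[\eta_i\eta_j]\le\kappa-(1-3\sqrt\kappa)(p_i+p_j)$.

Let $w$ be optimal. By Lemma~\ref{lem:LP}(b), it is non-negative and supported on $[n]$, with $\sum_{i<j}w_{ij}=T/2$ and $\sum_{i<j}w_{ij}(p_i+p_j)=\kappa T$. Taking the expected cut of the random set $\{i:\eta_i=1\}$, we get
$$
V\ge\sum_{i<j}w_{ij}\frac{1-\E[\eta_i\eta_j]}2\ge\frac{(1-\kappa)T}4+\frac{(1-3\sqrt\kappa)\kappa T}2=\frac{(1+\kappa)T}{4}-\frac32T\kappa^{3/2}.\qedhere
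$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:even}]
Put $U=T/(2(n-1))$. For any $\XX$ with the given variances, the average of $\var(S_K)$ over the sets with $|K|=n/2$ is
\begin{equation}\label{eq:avg}
\frac{nU}2+\frac{n-2}{4(n-1)}\var(S_{[n]}).
\end{equation}
Since $V$ is attained by a random vector, $V\ge nU/2$.

Suppose that $\var(S_K)\le nU/2$ whenever $|K|=n/2$. By \eqref{eq:avg}, $\XX$ is a joint mix and all these variances are equal. Write $\sigma_{ij}=\cov(X_i,X_j)$. Take distinct $i,j,k,l$ and a set $L$ of $n/2-2$ other indices. The alternating sum of the variances for $L\cup\{i,k\}$, $L\cup\{i,l\}$, $L\cup\{j,l\}$ and $L\cup\{j,k\}$ gives $\sigma_{ik}-\sigma_{jk}=\sigma_{il}-\sigma_{jl}$. The rows of the covariance matrix sum to zero, so subtracting row $j$ from row $i$ yields
$$
v_i-v_j+(n-2)(\sigma_{ik}-\sigma_{jk})=0.
$$
Thus $\sigma_{ik}+(v_i+v_k)/(n-2)$ is the same for all pairs $i\ne k$. The zero row sums determine its value, and \eqref{eq:cov} follows.

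Put $u_i=(v_i-U)/(n-2)$, so that $\sum_iu_i=U$. The negatives of the covariances in \eqref{eq:cov} are the weights $w^*_{ij}=u_i+u_j$ on $[n]$. They have degrees $v_i$, and
$$
\cut_{w^*}(K)=\frac{nU}2+(n-2|K|)\Big(\sum_{i\in K}u_i-\frac U2\Big),\qquad K\subseteq[n].
$$
So $\mc(w^*)=nU/2$ if and only if $\sum_{i\in K}u_i\le U/2$ whenever $|K|<n/2$. This is equivalent to the single inequality $u_1+\dots+u_{n/2-1}\le U/2$. Indeed, that inequality makes the sum of the remaining $u_i$ positive, which forces $u_1\ge\dots\ge u_{n/2}>0$. In terms of the variances, it is \eqref{eq:top}.

If \eqref{eq:top} holds, then $V\le\mc(w^*)=nU/2$, and $R(\XX)=V$ is equivalent to \eqref{eq:cov}. Conversely, if $V=nU/2$, then a vector attaining $V$ satisfies \eqref{eq:cov}. Hence $\mc(w^*)=nU/2$, and \eqref{eq:top} holds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:k}]
Put $\delta_i=v_i-1$ and $\delta=\max_i|\delta_i|$, and note that $\sum_i\delta_i=0$.

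Let $k=n/2$. For small $\delta$, condition \eqref{eq:top} holds and the covariances \eqref{eq:cov} are negative. By \eqref{eq:avg} and Proposition~\ref{prop:even}, the minimum of $R_k$ is $nT/(4(n-1))$. The proof of that proposition shows that every minimizer is a joint mix satisfying \eqref{eq:cov}.

Let $k\ne n/2$, and put $r=k(n-k)/(n-1)$. For a joint mix, $\var(S_K)$ is the cut of $K$ for the weights $-\cov(X_i,X_j)$ on $[n]$, whose total is $n/2$. Choose $K$ uniformly among the $k$-sets that contain $i$. A pair containing $i$ is separated with probability $a=(n-k)/(n-1)$, and any other pair with probability $b=2a(k-1)/(n-2)$. Hence
$$
R_k\ge av_i+b(n/2-v_i)=r+(a-b)\delta_i\qquad\text{for every }i.
$$
We have $a\ne b$ because $k\ne n/2$. As the $\delta_i$ sum to zero, every joint mix satisfies $R_k\ge r+|a-b|\delta/(n-1)$.

Let $P$ be the matrix with diagonal entries $1$ and other entries $-1/(n-1)$. Let $\Delta$ have diagonal entries $\delta_i$ and other entries $-(\delta_i+\delta_j)/(2(k-1))$. Its operator norm $t$ is $O(\delta)$, and $\mathbf 1^\top\Delta\mathbf 1=0$. Put $\Sigma=P+\Delta+t^2(\mathbf 1\mathbf 1^\top-I)$, which has diagonal $(v_1,\dots,v_n)$. For $\mathbf x=\mathbf y+z\mathbf 1/\sqrt n$ with $\mathbf y\perp\mathbf 1$,
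$$
\mathbf x^\top\Sigma\mathbf x\ge\Big(\frac n{n-1}-t-t^2\Big)\|\mathbf y\|^2-2t\|\mathbf y\||z|+(n-1)t^2z^2.
$$
For small $\delta$ this is at least $(\|\mathbf y\|-t|z|)^2\ge0$, so $\Sigma$ is a covariance matrix. The corresponding Gaussian vector has $\var(S_K)=r+k(k-1)t^2=r+O(\delta^2)$ whenever $|K|=k$. For small $\delta>0$, it is strictly better than every joint mix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:convex}]
The implication (c)$\Rightarrow$(a) is the argument of \citet[Theorem~4]{KLW24}. The objective is convex in the law of $\XX$ and invariant under permutations, so it does not increase under a uniformly random permutation of the components. Among exchangeable vectors, each $\E[f(S_K)]$ is a non-decreasing function of the common covariance. That covariance is smallest for a joint mix.

The implication (a)$\Rightarrow$(b) follows by taking for $\mathcal M$ the point masses at the sets of size $n-1$.

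Assume (b). Let $\mathbf x,\mathbf y\in\R^{n-1}$ have coordinate sums $A$ and $B$, and put $t=B-A$. Let $F$ be the empirical distribution of the $2n$ entries of $(A,-\mathbf x)$ and $(B,-\mathbf y)$. Choosing one of these two vectors at random and permuting it uniformly gives a centered joint mix with marginals $F$. In every joint mix with these marginals, $S_{[n]\setminus\{i\}}=-X_i$. Its objective value is therefore
$$
\frac1{2n}\Big(f(-A)+f(-B)+\sum_{i=1}^{n-1}\big(f(x_i)+f(y_i)\big)\Big).
$$
The same construction with $(B,-\mathbf x)$ and $(A,-\mathbf y)$ also has marginals $F$. Its objective value is given by the same expression, with $x_i$ replaced by $x_i+t$ and $y_i$ by $y_i-t$. Hence (b) implies
\begin{equation}\label{eq:fe}
\sum_{i=1}^{n-1}\big(f(x_i+t)-f(x_i)+f(y_i-t)-f(y_i)\big)\ge0,\qquad\text{where }t=\sum_{i=1}^{n-1}(y_i-x_i).
\end{equation}
Adding one constant to all entries of $\mathbf x$ and $\mathbf y$ does not change $t$. So \eqref{eq:fe} also holds for the convolution $g$ of $f$ with any smooth, compactly supported probability density.

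Fix $a,b\in\R$ and put $m=(a+b)/2$. Take $\mathbf x=(a,b,0,\dots,0)$ and $\mathbf y=(m+t,m,0,\dots,0)$ with $t\in\R$. The left-hand side of \eqref{eq:fe} for $g$ is a smooth non-negative function of $t$ that vanishes at $t=0$. Its derivative there is zero, which means $g'(a)+g'(b)=2g'(m)$. Thus $g'$ is affine, and $g$ is a polynomial of degree at most two. Since $f$ is a pointwise limit of such functions $g$, statement (c) follows.
\end{proof}

\end{document}
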